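\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\dl}{\langle 2\rangle\oplus\langle -2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\numberwithin{equation}{section}

\begin{document}
\title[Enriques surfaces with eight or more nodes]{Enriques surfaces with eight or more nodes in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Enriques surfaces with at least 8 nodes over an algebraically closed field of any characteristic $p$. For $p\ne2$ they are the quotients of products of elliptic curves found over $\mathbb C$ by Mendes Lopes and Pardini. For $p=2$ they have 8 or 9 nodes, they arise from explicit inseparable double covers of quadrics, and they depend on up to 6 moduli. As an application, no such surface in characteristic 2 lifts to characteristic 0 together with its nodes.
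\end{abstract}
\maketitle

\section{Introduction}

Mendes Lopes and Pardini \cite[Theorem 4.1]{MP} proved that a complex Enriques surface with 8 nodes, the largest possible number, is the quotient of a product of two elliptic curves by an explicit action of $\Z_2^2$ or $\Z_2^3$. Here we remove the restriction on the ground field and classify the Enriques surfaces with at least 8 nodes in every characteristic $p$ (Theorem \ref{main}).

For odd $p$ the answer is unchanged, and the proof stays close to the complex one. The main case is $p=2$. There an ordinary Enriques surface has at most 6 nodes, while a classical or supersingular one can have 9. Every surface with at least 8 nodes is obtained, in one of three specified ways, from the quotient of an inseparable double quadric $z^2=g(x,y)$ by one of four vector fields. The numbers of moduli are listed below. Surfaces with 8 nodes are sorted by their lattice $\La$ of Cartier divisors modulo numerical equivalence, and a dash means that no surface exists.
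\begin{equation}\label{table}
\begin{array}{l|ccc|c}
 & \La=U & \La=\dl & \La=U(2) & 9\text{ nodes}\\ \hline
p\ne 2 & 2 & - & 2 & -\\
p=2,\text{ classical} & 6&5&4&5\\
p=2,\text{ supersingular} & 5&4&-&4
\end{array}
\end{equation}

The closest earlier results in positive characteristic are due to Sch\"utt and to Katsura and Sch\"utt. Sch\"utt determined the root types of rank 9 formed by smooth rational curves, in odd characteristic \cite{S1} and on ordinary and classical surfaces in characteristic 2 \cite{S2}. In particular, 9 nodes are impossible in the first two cases and possible in the third, where the moduli were left undetermined. Katsura and Sch\"utt \cite{KS} found normal forms for the quasi-elliptic Enriques surfaces. A general one has eight fibres of type $III$, hence 8 disjoint nodal curves. So examples in characteristic 2 were known. What we add is that every surface with 8 such curves is quasi-elliptic, and the description of all the configurations.

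In characteristic 2 we replace the Galois covers of \cite{MP} by the logarithmic 1-forms attached to even sets of nodes. These forms are sections of a single line bundle, and a comparison of Riemann--Roch with the residue theorem determines its numerical invariants. The idea of studying even sets through 1-forms is not ours. For K3 surfaces it goes back, as far as we know, to Shepherd-Barron; see also \cite{KKS}. The divisor $A$ of section 4 is numerically the conductrix of \cite{ESB}, and our double quadrics are the canonical covers of the bielliptic models studied in \cite[Ch.~3]{CDL} and \cite{DM}.

Section 2 collects the preliminaries. Section 3 constructs the surfaces and counts their parameters, and section 4 proves that there are no others. In section 5 we show that in characteristic 2 the nodes cannot be lifted to characteristic 0.

\medskip
\noindent{\bf Notation and conventions.} The ground field $k$ is algebraically closed, of characteristic $p\ge0$. We write $\equiv$ for linear and $\sim$ for numerical equivalence. A {\em node} is a rational double point of type $A_1$, and a {\em nodal curve} is a smooth rational curve of square $-2$. An {\em Enriques surface with $n$ nodes} is a surface $\Si$ obtained from a smooth Enriques surface $Y$ by contracting disjoint nodal curves $C_1,\dots,C_n$. We put $K=K_Y$ and denote by $\La\subset\Num(Y)$ the orthogonal complement of the $C_i$. The hyperbolic plane is denoted by $U$.

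\section{Nodal surfaces, codes and double quadrics}

We use the following standard facts (\cite{BM}, \cite[Ch.~1, 2]{CDL}).
\begin{itemize}
\item[(E1)] $\Num(Y)$ is even and unimodular of signature $(1,9)$, $c_2(Y)=12$ and $\chi(D)=1+D^2/2$. The torsion of $\Pic(Y)$ is generated by $K$. Irreducible curves of negative square are nodal. If $D$ is nef and big, then $H^1(D)=0$.
\item[(E2)] A nef primitive isotropic class is the class of a {\em half-fibre} $F$. One has $h^0(F)=1$, and $|2F|$ is a free pencil of curves of genus one. The pencil has two half-fibres if $K\not\equiv0$, and one otherwise. For $D$ nef and big there is a half-fibre with $(DF)^2\le D^2$.
\item[(E3)] If $p=2$, then $Y$ is classical, ordinary (also called singular) or supersingular, and $K\not\equiv0$ only in the first case. If $Y$ is ordinary, then $h^0(\Omega^1_Y)=0$. If $Y$ is classical, resp.\ supersingular, it has a nontrivial $\mu_2$-torsor, resp.\ $\alpha_2$-torsor, $\pi\colon X'\to Y$, the canonical cover. The surface $X'$ is integral and Gorenstein, with trivial dualizing sheaf. Locally it is given by $\zeta^2=f$, and the forms $df/f$, resp.\ $df$, glue to a generator $\eta$ of $H^0(\Omega^1_Y)\cong k$.
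\end{itemize}
The group action on $X'$ is given by a vector field $\de$ without zeros, with $\de^2=\de$, resp.\ $\de^2=0$. It induces an exact sequence
\begin{equation}\label{cover}
0\to\OO_Y\to\pi_*\OO_{X'}\overset{\de}{\to}\OO_Y(K)\to0 .
\end{equation}

Following \cite[\S2]{MP}, let $V$, resp.\ $V_{num}$, be the space of $v\in\F_2^n$ such that $\sum v_iC_i$ is divisible by 2 in $\Pic(Y)$, resp.\ in $\Num(Y)$. Then $V$ has codimension at most 1 in $V_{num}$, and $V=V_{num}$ if $K\equiv0$. The $C_i$ span a totally isotropic subspace of $\Num(Y)/2\Num(Y)$, and they span a lattice of index $|V_{num}|$ in its primitive closure. Therefore
\begin{equation}\label{disc}
\dim V_{num}\ge n-5,\qquad |\det\La|=2^{\,n-2\dim V_{num}} .
\end{equation}
Since $\Num(Y)$ is even, all weights in $V_{num}$ are divisible by 4, so $V_{num}$ is self-orthogonal. A subcode supported on $m$ coordinates has dimension at most
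\begin{equation}\label{codes}
1,\ 2,\ 3,\ 4,\ 4\qquad\text{for}\qquad m=5,\ 6,\ 7,\ 8,\ 9 .
\end{equation}
For $m=5$, note that two distinct words of weight 4 would have a sum of weight 2. For $m=6$, note that a self-dual code would contain the word of weight 6.

\begin{lem}\label{twoforms}
Let $H$ be a nef and big divisor on $Y$. A nonzero rational 2-form whose polar curves are orthogonal to $H$ has neither zeros nor poles.
\end{lem}
\begin{proof}
Its divisor is numerically trivial, so the curves of zeros are orthogonal to $H$ too. The curves orthogonal to $H$ have negative definite intersection matrix, so the divisor is 0.
\end{proof}

For the rest of this section let $p=2$.

\begin{lem}\label{evendiv}
If $f\in k(Y)$ is not a square, then $df$ has even order along every curve.
\end{lem}
\begin{proof}
Let $\nu$ be the valuation of the curve, $x$ a uniformizer, and $y$ a unit whose residue is not a square. Write $f=f_0^2+xf_1^2+yf_2^2+xyf_3^2$. Then $df=(f_1^2+yf_3^2)dx+(f_2^2+xf_3^2)dy$ has order $2\min(\nu(f_1),\nu(f_2),\nu(f_3))$.
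\end{proof}

Let $Q\subset\pp^3$ be the smooth quadric $\pp^1\times\pp^1$ or the cone $\pp(1,1,2)$, with affine coordinates $x,y$. In the first case the sections of $\OO_Q(m)$ are the polynomials of degree $\le m$ in each variable. In the second they are the polynomials of degree $\le2m$, where $\deg x=1$ and $\deg y=2$. We consider four vector fields, which act on these spaces. The last column prescribes the action on a further variable $z$.
\begin{equation}\label{fields}
\begin{array}{c|c|c|c|c}
\text{case}&Q&\de&w&\de z\\ \hline
(c)&\text{smooth}&x\partial_x+y\partial_y&xy&z\\
(c')&\text{cone}&x\partial_x+y\partial_y&xy&z\\
(s)&\text{smooth}&\partial_x+\partial_y&x+y&x^2y^2\\
(s')&\text{cone}&\partial_x+x^2\partial_y&y+x^3&y^2
\end{array}
\end{equation}
The fixed points of $\de$ are the torus-fixed points in cases $(c)$ and $(c')$, the point $(\infty,\infty)$ in case $(s)$, and the vertex in case $(s')$.

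Put $t=x^2$ and $u=y^2$. The invariant sections of $\OO_Q(2)$ have the basis $1,t,u,w,tu$ if $Q$ is smooth, and $1,t,u,w,t^2$ if $Q$ is a cone. They generate the field $k(Q)^\de$. In cases $(s)$ and $(s')$ the space $\de H^0(\OO_Q(2))$ is a hyperplane in the invariant sections, and it does not contain the entry $\de z$. The invariant sections of $\OO_Q(4)$ have the form $P(t,u)+wB(t,u)$, and they form a space of dimension $9+4=13$.

The next lemma describes the usual bielliptic model (cf.\ \cite[Ch.~3]{CDL}) in the form we need.

\begin{lem}\label{quadric}
Let $Y$ be classical or supersingular, let $M$ be a nef class with $M^2=2$, and let $F$ be a half-fibre with $MF=1$. Let $Y\to S$ contract the curves orthogonal to $M$, and let $X\to S$ be the torsor induced by $\pi$.
\begin{itemize}
\item[i)] $M$ is the class of $F+F'$ with $F'$ a half-fibre, or of $2F+R$ with $R$ a nodal curve.
\item[ii)] The sections of $M$ on $X$ present $X$ as a double cover $z^2+bz+g=0$ of $Q$, with $b\in H^0(\OO_Q(2))$, $g\in H^0(\OO_Q(4))$ and $\de$ as in \eqref{fields}. The pencil $|2F|$ is given by $t$. In the first case of i), $Q$ is smooth. In the second, $Q$ is a cone and $R$ lies over the vertex.
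\item[iii)] The ratios of sections of $2M$ on $Y$ generate $k(Q)^\de$. If $Y$ is classical, the ratios of sections of $2M+K$ generate $k(Y)$.
\end{itemize}
\end{lem}
\begin{proof}
The class $F'=M-F$ is isotropic and $MF'=1$, so it is primitive and effective. Suppose that $RF'<0$ for a nodal curve $R$. The reflection of $F'$ in $R$ has $M$-degree $1+(RF')(RM)>0$, so $RM=0$. Hence $R\sim m(F'-F)+\xi$, with $m>0$ and $\xi$ in the negative definite lattice $\langle F,F'\rangle^\perp$. From $R^2=-2$ we get $R\sim F'-F$. This proves i), and we take $M=F+F'$ or $M=2F+R$ in $\Pic(Y)$.

For $D=F,M,2M$ we have $H^1(Y,D)=0$. By \eqref{cover}, $\de$ maps $H^0(X',D)$ onto $H^0(Y,D+K)$ with kernel $H^0(Y,D)$. So $h^0(X',D)=2,4,10$ respectively. Choose a basis $x_0,x_1$ of $H^0(X',F)$ with $\de x_0=0$, and with $\de x_1=x_1$ in the classical case, $\de x_1=x_0$ in the supersingular case. The squares $x_0^2,x_1^2$ span $H^0(Y,2F)$, so they have no common zero. Put $x=x_1/x_0$. If $M=F+F'$, define $y$ from $F'$ in the same way.

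Suppose that $M=2F+R$, and let $r$ be an equation of $R$. The generic fibre of $|2F|$ is geometrically integral, so $k(x)$ is algebraically closed in $k(X')=k(Y)(x)$. Thus $H^0(X',2F)=\langle x_0^2,x_0x_1,x_1^2\rangle$. In the classical case choose $y_1\in H^0(X',M)$, not divisible by $r$, with $\de y_1=y_1$. In the supersingular case choose $y_1$ with $\de y_1=rx_1^2$; it is not divisible by $r$, because $x_1^2\notin\de H^0(X',2F)$. In both cases the restriction of $y_1$ to $\pi^{-1}R$ comes from a nonzero section of the trivial bundle $\OO_R(M+K)$, so it has no zeros. Hence $(rx_0^2:rx_0x_1:rx_1^2:y_1)$ is a morphism to the cone, and we put $y=y_1/(rx_0^2)$.

In all cases we obtain a finite map $\phi\colon X\to Q$ of degree 2, and $\de$ acts on $x,y$ as in \eqref{fields}. The surface $X$ is Gorenstein with trivial dualizing sheaf. By duality, $\phi_*\OO_X/\OO_Q\cong\OO_Q(-2)$ on the smooth locus of $Q$, whose Picard group is torsion free. As $h^0(\OO_Q(2))=9$, some $z\in H^0(X,2M)$ does not come from $Q$. It gives a splitting $\phi_*\OO_X=\OO_Q\oplus\OO_Q(-2)z$ on the smooth locus, hence on $Q$ by reflexivity. This yields the equation.

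Since $h^0(Y,2M)=5$, the sections of $2M$ on $Y$ are exactly the invariant sections of $\OO_Q(2)$. By the surjectivity of $\de$ noted above, $z$ can therefore be chosen with $\de z$ as in \eqref{fields}. Finally, in the classical case $x,y,x^2y,z$ are sections of $2M+K$, and $y/x$, $xy$, $z/x$ generate $k(Y)$.
\end{proof}

\section{The examples}

The first two examples are those of \cite[\S3]{MP}. In them $p\neq2$, $D_1$ and $D_2$ are elliptic curves, and $a_i\in D_i$ is a point of order 2.
\medskip

\noindent{\bf Example 1.} $\Si$ is the quotient of $D_1\times D_2$ by the group $\Z_2^2$ generated by
$$(x_1,x_2)\mapsto(x_1+a_1,-x_2),\qquad (x_1,x_2)\mapsto(-x_1,x_2+a_2).$$

\noindent{\bf Example 2.} $\Si$ is the quotient by the group $\Z_2^3$ generated by these two maps and the translation by $(c_1,c_2)$, where $c_i\ne a_i$ is a point of order 2 of $D_i$.
\medskip

In both examples $\Si$ is a free quotient of a Kummer surface by an involution, so it is an Enriques surface with 8 nodes. Each example has 2 moduli. The projections induce elliptic pencils $|2F|$ and $|2F'|$ on $Y$. Each pencil has two fibres of type $I_0^*$, whose simple components are the $C_i$. One has $FF'=1$ in Example 1 and $FF'=2$ in Example 2. Since $F$ and $F'$ are the primitive isotropic vectors of $\La$, and $|\det\La|\le 4$ by \eqref{disc}, we get $\La\cong U$ and $\La\cong U(2)$ respectively. In Example 1, two $I_0^*$ fibres from different pencils share two of the $C_i$.

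From now on in this section $p=2$. Choose a row of \eqref{fields} and an invariant section $g$ of $\OO_Q(4)$. In cases $(c)$ and $(c')$ assume that $g$ vanishes at no fixed point. Then $\de$ defines a vector field without zeros on the double cover
$$X\colon\ z^2=g(x,y)$$
of $Q$. Put $S=X/\de$. Assume that $S$ has only rational double points, and let $Y$ be its minimal resolution.

We have $\omega_X\cong\OO_X$, $\chi(\OO_X)=2$ and $H^0(\OO_X)=k$, and $X\to S$ is a torsor. Hence $K\sim0$ and $\chi(\OO_Y)=1$. So $Y$ is an Enriques surface, classical in cases $(c),(c')$ and supersingular in cases $(s),(s')$. The bundle $\OO_Q(1)$ descends to an ample class $M$ on $S$ with $M^2=2$. By (E2), Lemma \ref{quadric} applies to $M$, and it returns the given cover. We use its notation $F$, $R$.

Both $S$ and $Q$ are universally homeomorphic to $X$, so they have the same Picard number. Thus $Y\to S$ contracts 8 curves $E_1,\dots,E_8$ lying in fibres of $|2F|$, and also the curve $R$ if $Q$ is a cone. The curve $R$ is disjoint from the $E_i$.

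Since $MF=1$, a half-fibre of $|2F|$ has exactly one component $\Theta$ that is not contracted, and $\Theta$ has multiplicity one. If the other components form a singular point of type $A_1$ or $D_4$, then the half-fibre is
\begin{equation}\label{half}
\Theta+Z\qquad\text{or}\qquad\Theta+2Z+E_i+E_j+E_l,
\end{equation}
where $Z$ is one of $E_1,\dots,E_8$.
\medskip

\noindent{\bf Example 3.} Assume that $S$ has only nodes. Then $S$ is an Enriques surface with 8 nodes if $Q$ is smooth, and with 9 nodes if $Q$ is a cone. In the second case we also include the surface with 8 nodes obtained by resolving the node over the vertex.
\medskip

\noindent{\bf Example 4.} Let $J$ be a set of one or two half-fibres of $|2F|$ of the form \eqref{half}, and assume that all other singular points of $S$ are nodes. For each half-fibre in $J$, replace $Z$ by $\Theta$ in the list $E_1,\dots,E_8$. This gives 8 disjoint nodal curves, and $\Si$ is their contraction.
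\medskip

\noindent{\bf Example 5.} In the situation of Example 4, assume that $Q$ is a cone and $|J|=1$. Replace $Z$ by $R$ instead of $\Theta$, and contract the resulting 8 disjoint nodal curves.
\medskip

\begin{prop}\label{lattice}
For the surfaces with 8 nodes above, $\La$ is $U$ in Example 3, $U(2)$ in Example 4 with $|J|=2$, and $\dl$ in the remaining cases.
\end{prop}
\begin{proof}
The lattice $\langle F,M\rangle\cong U$ is an orthogonal summand of $\Num(Y)$, and its complement is spanned over $\mathbb Q$ by the $E_i$. This settles Example 3.

For a half-fibre $F_\nu\in J$ put $G_\nu=F_\nu-\Theta_\nu$. The $G_\nu$ and the $E_i$ that have not been replaced are 8 orthogonal vectors of square $-2$ in $\langle F,M\rangle^\perp$. In Example 5 we get $\La=\Z M\oplus\Z G_\nu$. In Example 4, $\La$ consists of the integral classes $\alpha F+\beta M-\frac\beta2\sum G_\nu$ with $\alpha,\beta\in\Z$. The last term has square $-\beta^2|J|/2$, so it is integral exactly when $\beta$ is even. Hence $\La$ has Gram matrix $\left(\begin{smallmatrix}0&2\\2&8-2|J|\end{smallmatrix}\right)$.
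\end{proof}

\begin{prop}\label{exist}
\begin{itemize}
\item[i)] For general $g$, the surface $S$ has only nodes and the half-fibres of $|2F|$ are irreducible.
\item[ii)] In cases $(c),(c'),(s),(s')$ the surfaces $S$ have $6,5,5,4$ moduli respectively.
\item[iii)] In case $(c)$, the surfaces for which both half-fibres of $|2F|$ are reducible have 4 moduli, and a general one has only nodes.
\end{itemize}
\end{prop}
\begin{proof}
i) Let $q\in Q$ be a fixed point and let $s\in S$ be the corresponding point. The ideal $\mathfrak m_q\OO_X$ is $\de$-stable of colength 2, so by descent it equals $\mathfrak m_s\OO_X$. Since $X$ is flat over both $Q$ and $S$, the tangent cones at $q$ and $s$ are isomorphic. So $s$ is a node if $q$ is the vertex, and a smooth point otherwise.

Away from the fixed points, $Q/\de$ is smooth. One sees on the standard charts that ratios of invariant sections of $\OO_Q(2)$ give local coordinates at each of its points; for instance, $t,w$ do so where $x\ne0,\infty$ and $y\ne\infty$. So products of two such sections realize every 2-jet. Trivialize $\OO_Q(2)$ locally by an invariant section. In cases $(c),(c')$ choose a local unit $\xi$ with $\de\xi=\xi$ and put $\zeta=\xi z$. In cases $(s),(s')$ choose $\xi$ with $\de\xi=1$ and put $\zeta=z+\xi\,\de z$. Then $S$ is locally the cover $\zeta^2=\tilde g$ of $Q/\de$, where $\tilde g=\xi^2g$ or $\tilde g=g+\xi^2(\de z)^2$.

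This cover is singular where $d\tilde g=0$, which is two conditions on $g$ at a given point. The singularity is a node unless the mixed quadratic term of $\tilde g$ vanishes, which is a third condition. By a dimension count, as in \cite[V.5]{Ko}, a general $g$ gives only nodes, and none of these lies on a prescribed curve.

ii) The pair $(S,M)$ determines $X\to Q$, and $\de$ up to a scalar. So its isomorphism class is an orbit of the group of coordinate changes preserving the normal form \eqref{fields}. The stabilizers are finite, because a polarized Enriques surface has finitely many automorphisms.

Up to finite index, the group in case $(c)$ consists of the maps $(\lambda x,\mu y,\nu z+\beta)$ with $\beta\in H^0(\OO_Q(2))$ and $\de\beta=\beta$. It has dimension $3+4=7$. In case $(c')$ one can also add a multiple of $x$ to $y$. In cases $(s)$ and $(s')$ the changes of $(x,y)$ are
$$(\lambda x+\mu,\ \lambda y+\nu)\qquad\text{and}\qquad(\lambda x+\mu,\ \lambda^3y+\lambda\mu^2x+\nu+\nu'x^2),$$
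and the new $z$ is then determined up to an invariant section of $\OO_Q(2)$. The four groups thus have dimensions $7,8,8,9$, and $g$ has 13 coefficients.

iii) Write $g=P+wB$ with $P=\sum c_{ij}t^iu^j$ and $B=\sum b_{ij}t^iu^j$. Let $P^{ev}$ and $B^{odd}$ be the parts with $i+j$ even and odd respectively. Differentiating $\tilde g=tg$ in the coordinates $t$ and $y/x$, we find that $d\tilde g=0$ is the scheme
\begin{equation}\label{crit}
B=P^{ev}+wB^{odd}=0 .
\end{equation}
The symmetries $x\leftrightarrow y$ and $x\mapsto1/x$ show that this holds everywhere off the fixed points. So both half-fibres $t=0,\infty$ contain a singular point if and only if
$$c_{00}b_{01}^2=c_{02}b_{00}^2,\qquad c_{20}b_{11}^2=c_{22}b_{10}^2 .$$
This locus is irreducible of dimension $11$, which gives $11-7=4$ moduli.

It remains to find one member with only nodes. Take $B=1+t+\lambda u+tu$ with $\lambda\ne0,1$, and $g=B^2+wB+w^2$. On $B=0$ we have $u=(1+t)/(\lambda+t)$. The norm of $P^{ev}+wB^{odd}$ to the $t$-line is the form of degree 8 with affine expression
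$$\Delta=q^2+q\,(\lambda+t^2)^2,\qquad q=t(1+t)(\lambda+t).$$
Here $\deg\Delta=7$, $\Delta'=(\lambda+t^2)^3$ and $\Delta(\sqrt\lambda)\neq0$. So there are 8 simple roots, among them $0$ and $\infty$. Hence \eqref{crit} is reduced and $S$ has only nodes.
\end{proof}

\begin{rem}
The last computation also works in case $(c')$, with $B=1+t+t^2+u$, $\lambda=1$ and $q=t(1+t+t^2)$. So Example 5 does occur. It is not covered by Examples 3 and 4: the images of $\Theta$ and $Z$ are two negative curves on a surface of Picard number 2, so $\Si$ has no fibration.
\end{rem}

\section{The classification theorem}

We now show that the list of section 3 is complete.

\begin{thm}\label{main}
Let $\Si$ be an Enriques surface with $n$ nodes over an algebraically closed field of characteristic $p$.
\begin{itemize}
\item[i)] If $p\ne2$, then $n\le8$. The surfaces with $n=8$ are those of Examples 1 and 2.
\item[ii)] If $p=2$ and $Y$ is ordinary, then $n\le6$.
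\item[iii)] If $p=2$ and $Y$ is classical or supersingular, then $n\le9$. The surfaces with $n\ge8$ are those of Examples 3, 4 and 5.
\end{itemize}
All the bounds are attained, the last one by both classical and supersingular surfaces.
\end{thm}

The proof of i) follows \cite[Lemma 4.2]{MP}. We include the usual coding argument for Nikulin's theorem \cite{Ni}, which is valid for all $p\ne2$.

\begin{proof}[Proof of Theorem \ref{main}, i)]
Assume first that $n=8$. The K3 cover $X$ of $\Si$ has 16 nodes; let $\tilde X$ be its resolution. The group $\Pic(\tilde X)/2$ embeds in $H^2_{\text{\'et}}(\tilde X,\mu_2)$, which has dimension 22 and a perfect pairing. So the code of even sets of $X$ has dimension at least $16-11=5$. An even set of $m>0$ nodes gives a double cover with trivial canonical bundle and $\chi=4-m/4$. By the classification of surfaces \cite{BM}, $\chi$ is 2 or 0, so $m$ is 8 or 16. The weights of a code of dimension 5 add up to a multiple of 16, and $31\cdot8$ is not one. So the 16 nodes form an even set.

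The corresponding cover $T\to X$ is smooth, with $K_T\equiv0$, $\chi=0$ and $b_2\ge22-16$. Hence $T$ is abelian. The covering involution has isolated fixed points, so it is $-1$ for a suitable origin.

Since $\Pic(\tilde X)$ is torsion free, the cover is determined by its branch locus. So the Enriques involution lifts to a map $\sigma(x)=\gamma x+a$ of $T$ that commutes with $-1$. Thus $2a=0$, $\sigma^2=\pm1$, and neither $\sigma$ nor $-\sigma$ has a fixed point. If $\gamma^2=-1$, then $1-\gamma$ is surjective and $\sigma$ has a fixed point. Therefore $\gamma^2=1$ and $\gamma a=a$.

Put $D_1=(1+\gamma)T$ and $D_2=(1-\gamma)T$. The absence of fixed points means that $a\notin D_1\cup D_2$. As $D_1+D_2=T$, both $D_i$ are elliptic curves. Their intersection is killed by 2. Write $a=a_1+a_2$ with $a_i\in D_i$. Applying $1\pm\gamma$ gives $2a_i=0$, and $a_i\notin D_1\cap D_2$. So $D_1\cap D_2$ has order 1 or 2. Lift $\pm\sigma$ to $D_1\times D_2$ and move the origins of the factors. We obtain Example 1 or Example 2 respectively.

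A finite quotient of an abelian surface contains no curve of negative square. So there is no ninth disjoint nodal curve.
\end{proof}

From now on $p=2$. The following proposition is the main step.

\begin{prop}\label{key}
Assume that $n\ge8$, or that $n=7$ and $K\equiv0$. Then $Y$ is not ordinary. The saturated subsheaf $\LL\subset\Omega^1_Y$ of rank one containing $\eta$ has the form $\OO_Y(2A)$, and the zero scheme $\Xi$ of $\LL\to\Omega_Y^1$ has length 4. Put
$$N=\{i\mid AC_i=1\},\qquad d=|N|-4,\qquad L=2A+\sum_{i\in N}C_i .$$
\begin{itemize}
\item[i)] Every nodal curve $R$ has $AR\le1$. If $AR=1$, then $R\cap\Xi=\emptyset$ and $\LL|_R$ is the conormal bundle of $R$.
\item[ii)] $N$ contains the support of $V$, and $AC_i=0$ for $i\notin N$.
\item[iii)] $d\in\{2,3,4\}$, and the subcode $V_N\subset V_{num}$ of words supported in $N$ has dimension $d$.
\item[iv)] $L$ is nef, $L\in\La$ and $L^2=2d$.
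\end{itemize}
\end{prop}
\begin{proof}
Let $C=\sum C_i$ and $W=H^0(\Omega^1_Y(\log C))$. Let $H$ be the pull-back of an ample divisor of $\Si$. For $v\in V$ choose a function $f_v$ with divisor $\sum v_iC_i-2D$. Then $df_v/f_v$ lies in $W$ and has residue vector $v$. By \eqref{disc}, $\dim V\ge2$.

{\em Step 1: any two forms in $W$ are proportional over $k(Y)$.} Suppose that $\omega\wedge\omega'\ne0$. By Lemma \ref{twoforms} this form has no zeros or poles. So $K\equiv0$, and $\omega,\omega'$ trivialize $\Omega^1$ on $Y\setminus C$. Regular functions on $Y\setminus C$ are constant, so $\dim W=2$. Then $V=V_{num}$ has dimension 2, $n=7$, and $W$ is spanned by the $df_v/f_v$. The three nonzero words of $V$ have weight 4, so they involve only six curves. Thus $\Omega_Y^1$ is trivial along the seventh. This is impossible, since the conormal bundle of that curve has degree 2.

Let $\LL\subset\Omega^1_Y$ be the saturated line bundle generically spanned by $W$. By Lemma \ref{evendiv}, applied to some $f_v$, we have $\LL=\OO_Y(2A)$. The sequence
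$$0\to\LL\to\Omega^1_Y\to\mathcal I_\Xi(K-2A)\to0$$
gives $\operatorname{length}\Xi=12+4A^2$. As $A^2$ is even, $A^2\ge-2$.

{\em Step 2: $W=H^0(L)$.} For a nodal curve $R$, the map $\LL|_R\to\Omega^1_Y|_R$ is nonzero. The target has the conormal subbundle $\OO(2)$, with quotient $\OO(-2)$. This proves i). It also shows that $\LL(\sum_{i\in N}C_i)\subset\Omega^1_Y(\log C)$.

Conversely, let $\omega\in W$ have a pole along $C_i$, and let $x$ be a local equation of $C_i$. The residue of $\omega$ is a nonzero constant. So $x\omega$ generates $\LL$ along $C_i$, and it restricts to a generator of the conormal bundle. Hence $i\in N$, and $\omega$ generates $\OO_Y(L)$ along $C_i$. Therefore $W=H^0(L)$ and $N$ contains the support of $V$. By \eqref{codes}, $|N|\ge6$.

{\em Step 3: the dimension of $W$.} Let $\omega\in W$ have residues $\lambda_i$. The residue theorem on a general very ample curve $D$ gives $\sum\lambda_i\,C_iD=0$ in $k$. Such curves generate the unimodular lattice $\Num(Y)$, so $(\lambda_i)\in V_N\otimes k$. Using \eqref{codes} we get
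\begin{equation}\label{upper}
h^0(L)\le h^0(\Omega^1_Y)+\dim V_N\le h^0(\Omega^1_Y)+|N|-4 .
\end{equation}
Now put $\alpha_i=AC_i\le1$ and $L'=2A+\sum_{i=1}^n\alpha_iC_i$. Then $L-L'$ is effective, $L'^2=4A^2+2\sum\alpha_i^2>0$ and $L'H=LH\ge0$. So $L'$ lies in the positive cone and $h^2(L')=0$. Riemann--Roch gives
\begin{equation}\label{lower}
h^0(L)\ge h^0(L')\ge1+2A^2+|N|+\sum_{i\notin N}\alpha_i^2 .
\end{equation}
Combining \eqref{upper} and \eqref{lower},
$$(2A^2+4)+(1-h^0(\Omega^1_Y))+\sum_{i\notin N}\alpha_i^2\le0 .$$
The three terms are nonnegative, so they vanish and all the inequalities are equalities. Thus $Y$ is not ordinary, $\Xi$ has length 4, and ii) holds. Statement iii) follows from \eqref{codes}. Moreover $L\in\La$, $L^2=2d$ and $h^0(L)=d+1=\chi(L)$.

{\em Step 4: $L$ is nef.} By equality in \eqref{upper}, every vector of $V_N\otimes k$ is a residue vector. By \eqref{codes}, the support of $V_N$ is all of $N$. So by Step 2 the base locus of $|L|$ is disjoint from the $C_i$ with $i\in N$. An irreducible curve $R$ with $LR<0$ is nodal and lies in the base locus, hence $LR=2AR\le-2$. But then
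$$h^0(L)=h^0(L-R)\ge\chi(L)-LR-1>\chi(L),$$
a contradiction.
\end{proof}

\begin{prop}\label{pencil}
Let $n=8$. Then $\La$ is $U$, $\dl$ or $U(2)$ according as $d=4$, $3$ or $2$. There is a half-fibre $F$ with $LF=2$ for which one of the following holds:
\begin{itemize}
\item[a)] $FC_i=0$ for all $i$;
\item[b)] after renumbering, $N=\{1,\dots,7\}$ and $FC_8=1$, and there is a nodal curve $\Theta$ with $A\Theta=0$ and $\Theta C_8=1$ such that $C_1,\dots,C_7,\Theta$ are disjoint and orthogonal to $F$.
\end{itemize}
\end{prop}
\begin{proof}
The dimension of $V_{num}$ is 3 or 4. If it is 4, the code is self-dual, so it contains the vector $(AC_i \bmod 2)$. This vector has weight $|N|$, so $d=4$. The converse follows from Proposition \ref{key}, iii). By \eqref{disc}, $\La\cong U$ if $d=4$. Otherwise $\La$ is even of determinant $-4$, hence it is $U(2)$ or $\dl$. The first does not represent 6 and the second does not represent 4. Since $L^2=2d$, the first assertion follows.

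Let $e\ne0$ be an effective isotropic class, and put $m=\sum_{i\in N}(eC_i)^2$. Then $eL>0$, and $eL$ has the parity of $m$. The index theorem for $L$ and $e+\frac12\sum_{i\in N}(eC_i)C_i$ gives $dm\le(eL)^2$. We deduce:
\begin{itemize}
\item[$(*)$] $eL\ge2$, and if $eL=2$ and $d\ge3$, then $m=0$.
\end{itemize}
Suppose that $eL=2$ and that $eR<0$ for an irreducible curve $R$. Then $R$ is nodal. Applying $(*)$ to $e$ and to its reflection $e+(eR)R$, we obtain:
\begin{itemize}
\item[$(**)$] $RL=0$, and if $d\ge3$, then $RC_i=0$ for all $i\in N$.
\end{itemize}
By $(*)$, a class $e$ with $eL=2$ is primitive. So it is the class of a half-fibre as soon as it is nef.

Let $d=4$ or $d=2$, and let $e,e'$ be the effective isotropic basis of $\La$. By $(*)$, $L\sim2(e+e')$ or $L\sim e+e'$ respectively, so $eL=e'L=2$. If $eR<0$, then by $(**)$ the projection of $R$ to $\La\otimes\mathbb Q$ is a positive multiple of $e-e'$. So $e-e'$ has positive degree on an ample divisor of $\Si$. The same cannot hold for $e'-e$. Hence $e$ or $e'$ is nef, and a) holds.

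Let $d=3$ and $N=\{1,\dots,7\}$. Choose an orthogonal basis $h,r$ of $\La$ with $h^2=2$, $r^2=-2$ and $L\sim2h+r$. The class $e=h+r$ is isotropic and $eL=2$. If it is nef, a) holds.

Otherwise $e\Theta<0$ for a nodal curve $\Theta\ne C_8$. By $(**)$, $\Theta$ lies in $\langle L,C_1,\dots,C_7\rangle^\perp$, so $A\Theta=0$. This lattice is negative definite of rank 2. Hence $\Theta$ and $C_8$ are the only nodal curves in it, and $\Theta C_8\le1$. The projection of $\Theta$ to $\La\otimes\mathbb Q$ is $c(h+2r)$ with $c\in\mathbb Q$, and $6c^2=2-\frac12(\Theta C_8)^2$. This forces $\Theta C_8=1$ and $e\Theta=-1$. The class $F=e-\Theta-C_8$ satisfies
$$F^2=0,\qquad FL=2,\qquad F\Theta=0,\qquad FC_8=1 .$$
By $(**)$, a curve meeting $F$ negatively would be $\Theta$ or $C_8$. So $F$ is nef and b) holds.
\end{proof}

\begin{lem}\label{fibres}
In case a) of Proposition \ref{pencil}, the pencil $|2F|$ is quasi-elliptic. Its reducible fibres have type $III$ or $I_0^*$, and each has exactly one component other than the $C_j$. For $i\notin N$, the curve $C_i$ lies in a half-fibre $C_i+G_i$, where
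$$G_i=Z_i\qquad\text{or}\qquad G_i=2Z_i+C_{j_1}+C_{j_2}+C_{j_3}\quad\text{with }j_1,j_2,j_3\in N,$$
and $Z_i$ is a nodal curve disjoint from $\Xi$.
\end{lem}
\begin{proof}
We have $AF=1$, so $\LL$ has degree 4 on a general fibre. On a smooth elliptic fibre $\Omega^1_Y$ is an extension of trivial bundles, so it has no subsheaf of positive degree. Hence the pencil is quasi-elliptic, and all its fibres are additive.

Every fibre has a component $Z$ other than the $C_j$. It has only one, because $Y$ has Picard number 10. Since the $C_j$ are disjoint, a reducible fibre is of type $III$, or of type $I_0^*$ with central curve $Z$.

Let $i\notin N$, and suppose that the fibre through $C_i$ has type $III$. If it were simple, we would have $AZ=2$, against Proposition \ref{key}, i). So it is double, $AZ=1$ and $Z\cap\Xi=\emptyset$.

Suppose that it has type $I_0^*$. If it were simple, its four ends would form a word of $V$, and $i$ would lie in $N$. So it is double, and $1=AF=2AZ+m$, where $m$ is the number of ends indexed by $N$. As $|N|\ge6$, we get $m=3$ and $AZ=-1$. The curve $Z$ is transversal to $C_{j_1}$, along which $\LL$ is conormal. Hence $\LL|_Z\to\Omega^1_Z$ is nonzero. Both bundles have degree $-2$, so this map is an isomorphism and $Z\cap\Xi=\emptyset$.
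\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, ii) and iii)]
Statement ii) is contained in Proposition \ref{key}. It is sharp because there are ordinary Enriques surfaces with a configuration $A_7+2A_1$ of nodal curves \cite[Theorem 1.1]{S2}. In iii), $n\le9$ because $Y$ has Picard number 10, and the bound is attained by Proposition \ref{exist}. It remains to identify $\Si$ when $n\ge8$.

Assume first that $n=8$ and that case a) of Proposition \ref{pencil} holds. Put
$$L_1=L+\sum_{i\notin N}G_i .$$

{\em Step 1: $L_1\sim2M$ with $M$ nef, $M^2=2$ and $MF=1$.} Every element of the even unimodular lattice $F^\perp/\Z F$ has the form $\xi=\frac12\sum m_iC_i$ with $m_i\in\Z$. Since $\xi^2=-\frac12\sum m_i^2$ is an integer, $\xi\cdot\sum C_i=-\sum m_i$ is even. Hence $\sum C_i$ is congruent to $\epsilon F$ modulo $2\Num(Y)$, for some integer $\epsilon$. Intersecting with $A$ shows that $\epsilon$ has the parity of $|N|$. As $G_i\sim F-C_i$, the class $L_1$ is congruent to $\sum C_i+(8-|N|)F$. So $L_1\sim2M$ for some $M$, and $MF=1$.

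One computes $MC_j=0$ for $j\in N$ and $MG_i=0$ for $i\notin N$, whence $MZ_i=0$. So $M$ is orthogonal to every component of $L_1-L$. Since $L$ is nef, $M$ is nef. Finally $4M^2=L_1L=2d+2(4-d)=8$.

Lemma \ref{quadric} now gives $S=X/\de$ with $X\colon z^2+bz+g=0$. The curves in fibres of $|2F|$ that are contracted on $S$ are the $C_j$ with $j\in N$ and the $Z_i$ with $i\notin N$. Let $E$ be their union.

{\em Step 2: $b=0$.} A section $\omega$ of $L_1$ is a rational 1-form which is a regular section of $\LL$ outside $E$. We claim that it is closed. By Proposition \ref{key} and Lemma \ref{fibres}, $\Xi$ is nonempty and disjoint from $E$. Fix $f$ such that $df$ spans $\LL$ generically. By Lemma \ref{evendiv}, near a point of $\Xi$ the sheaf $\LL$ has a generator $\eta_0=\rho^2df$ with $\rho\in k(Y)$. This form is closed and vanishes at the point. Writing $\omega=\psi\eta_0$ with $\psi$ regular, we see that $d\omega=d\psi\wedge\eta_0$ vanishes there as well. The poles of $d\omega$ lie in $E$, so $d\omega=0$ by Lemma \ref{twoforms}.

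It follows that every ratio of sections of $L_1$ lies in the field
$$k_0=\{\psi\in k(Y)\mid d\psi\wedge df=0\},$$
over which $k(Y)$ is purely inseparable of degree 2. By Lemma \ref{quadric}, iii), we must have $L_1\equiv2M$ and $k(Q)^\de\subset k_0$. Both fields have index 2 in $k(Y)$, so they are equal. Hence every square in $k(X)=k(Y)(x)$ lies in $k(Q)$. In particular $z^2\in k(Q)$, so $b=0$.

{\em Step 3: conclusion.} Now $\de g=\de(z^2)=0$. In the classical case $g$ vanishes at no fixed point, because $\de$ has no zeros on $X$. So $S$ is one of the surfaces of section 3. If $d=4$, then $E=\bigcup C_i$ and $\Si$ is as in Example 3. If $d<4$, then $\Si$ is as in Example 4, where $J$ consists of the half-fibres $C_i+G_i$ with $i\notin N$.

Assume next that $n=8$ and that case b) holds. The sheaf $\LL$ depends only on $Y$. So the configuration $C_1,\dots,C_7,\Theta$ has the same $N$ and $L$, and it satisfies a). The argument above applies to it, with $2M\sim L+F-\Theta$. Then $MC_8=0$ and $FC_8=1$. Hence $Q$ is a cone and $C_8=R$, so $\Si$ is as in Example 5.

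Finally let $n=9$. By \eqref{disc} and \eqref{codes}, $\La\cong\langle2\rangle$. So $d$ is a square, that is, $d=4$. Apply the argument above to the 8 curves indexed by $N$. We get $L\sim2M$, so the ninth curve is contracted on $S$ too. Hence $Q$ is a cone and $\Si=S$.
\end{proof}

\begin{cor}
The numbers of moduli of the Enriques surfaces with at least 8 nodes are those of \eqref{table}.
\end{cor}
\begin{proof}
Only $p=2$ needs an argument. Each $S$ gives finitely many $\Si$, and each $\Si$ comes from at most countably many $S$. So we can count the surfaces $S$, using Propositions \ref{lattice} and \ref{exist}. This gives the columns $U$ and ``9 nodes'' at once.

If $\La\cong\dl$, then $Q$ is a cone or $g$ is special. So there are at most 5 moduli in the classical case and at most 4 in the supersingular case. These values are reached: resolving the node corresponding to $E_1$ on a surface with 9 nodes gives $\La=\langle M,E_1\rangle$.

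If $\La\cong U(2)$, then $|2F|$ has two reducible half-fibres, so $Y$ is classical. Case $(c)$ gives exactly 4 moduli, and case $(c')$ gives at most 4.
\end{proof}

\begin{cor}
An Enriques surface in characteristic 2 contains 8 disjoint nodal curves if and only if it has a quasi-elliptic pencil all of whose reducible fibres have type $III$ or $I_0^*$.
\end{cor}
\begin{proof}
Necessity follows from Proposition \ref{pencil} and Lemma \ref{fibres}. Conversely, for a quasi-elliptic pencil the numbers $m_t$ of components of the fibres satisfy $\sum(m_t-1)=c_2-4=8$. Take one component of each fibre of type $III$ and the four ends of each fibre of type $I_0^*$.
\end{proof}

\section{Lifting the nodes to characteristic zero}

Let $p>0$. We say that $\Si$ {\em lifts with its nodes} if $Y$ is the special fibre of a smooth projective family over a discrete valuation ring of characteristic 0, in which every $C_i$ extends to a flat family of curves.

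\begin{thm}
An Enriques surface with at least 8 nodes in characteristic $p>0$ lifts with its nodes if and only if $p\ne2$.
\end{thm}
\begin{proof}
If $p\ne2$, the curves $D_i$ and their points of order 2 lift to the Witt vectors. The group acting in Examples 1 and 2 has order prime to $p$, so the whole construction lifts.

Let $p=2$ and suppose that a lifting exists. By Theorem \ref{main}, $n=8$ and the geometric generic fibre is as in Example 1 or 2. Specialization preserves effective classes and intersection numbers. It is an isomorphism on $\Num$, since both lattices are unimodular of rank 10. Specializing the four fibres of type $I_0^*$, we obtain relations on $Y$:
$$2F\equiv2Z_j+\sum_{i\in I_j}C_i,\qquad 2F'\equiv2Z'_j+\sum_{i\in I'_j}C_i\qquad(j=1,2).$$
Here $Z_j$ and $Z_j'$ are effective, and $I_1\cup I_2$ and $I'_1\cup I'_2$ are partitions of $\{1,\dots,8\}$ into sets of four elements.

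Thus $V$ has full support, so $d=4$ and $\La\cong U$. The generic fibre is therefore as in Example 1, and $I_1'$ meets both $I_1$ and $I_2$. By the proof of Proposition \ref{pencil}, $AF=AF'=1$ and one of $F,F'$, say $F$, is nef. By Lemma \ref{fibres}, $Z_1$ and $Z_2$ are the central curves of two distinct fibres of $|2F|$. The relations give $AZ_j=-1$ and $F'Z_j=1$.

By (E3) and Lemma \ref{evendiv}, the divisor of $\eta$ is twice an effective divisor $A_0\sim A$. Since $AZ_j<0$, we have $A_0\ge Z_1+Z_2$. If $F'$ were nef, this would give $AF'\ge2$. So $F'$ is not nef.

The class $F+F'\sim L/2$ is nef, so by Lemma \ref{quadric} there is a nodal curve $R\sim F'-F$. Then $RZ_1'=RF'=-1$, so $Z_1'-R$ is effective. Hence $2(Z_1'-R)+\sum_{i\in I_1'}C_i$ is a fibre of $|2F|$. It contains curves indexed by $I_1$ and curves indexed by $I_2$, which lie in different fibres. This is a contradiction.
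\end{proof}

\begin{rem}
In characteristic 2 the conclusion of \cite[Theorem 4.1]{MP} fails for every surface with at least 8 nodes, even if one allows arbitrary abelian surfaces and finite groups acting freely in codimension 1. Indeed, the proof of Proposition \ref{key} gives $d+1\ge3$ independent regular 1-forms on the smooth locus of $\Si$, while an abelian surface has only two.
\end{rem}

\end{document}
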